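\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\parag}[1]{\par\vspace{2mm}\noindent{\bf #1} }
\newcommand{\RR}{\mathbb R}
\newcommand{\pts}{\mathcal P}
\newcommand{\circs}{\mathcal C}
\newcommand{\arcs}{\mathcal A}
\newcommand{\bis}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\title{Distinct Distances with $\ell_p$ Metrics: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Matthews Jr.\ proved that, for every integer $p>1$, any set of $n$ points in the plane contains a point with $\Omega(n^{6/7-\eps})$ distinct $\ell_p$ distances to the others. That proof rests on the Sharir--Zahl incidence theorem and on Garibaldi's analysis of $\ell_p$ bisectors. We give an elementary proof that needs neither and removes the $\eps$.
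\end{abstract}

\section{Introduction}

In 1946, Erd\H os \cite{Erd46} asked how few distinct distances $n$ points in the plane can determine. A square grid determines $O(n/\sqrt{\log n})$, and Guth and Katz \cite{GK15} showed that every set determines $\Omega(n/\log n)$.

In the \emph{pinned} version of the problem, all distances are measured from one point. For a set $\pts\subset\RR^2$ of $n$ points and $w\in\pts$, let $D(w,\pts)$ count the distinct distances from $w$ to the rest of $\pts$. Sz\'ekely \cite{Szek97} found a point with $D(w,\pts)=\Omega(n^{4/5})$, and Solymosi and T\'oth \cite{SoTo01} raised the exponent to $6/7$. Further improvements began with Tardos \cite{Tardos03}, and a recent preprint \cite{OAI26} reaches $1-\eps$. All of these results concern the Euclidean metric. Here we measure distances with the $\ell_p$ norm
\[ \|(x,y)\|=\left(|x|^p+|y|^p\right)^{1/p}. \]

\parag{Bounds for $\ell_p$ metrics.}
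Garibaldi \cite{Gar04} carried Sz\'ekely's bound over to every $p>1$. For integer $p$, a Polymath REU group writing as Polly Matthews Jr.\ \cite[Theorem 1.2]{PM20} improved it to $\Omega_{p,\eps}(n^{6/7-\eps})$ for all $\eps>0$. MacArthur and Sheffer \cite{MS26} recently obtained $\Omega(n^{6/7-\eps})$ distinct distances for a class of semi-algebraic norms, and $\Omega(n^{5/6})$ for $\ell_p$ with any real $p>1$. We give a simpler proof of the theorem of \cite{PM20}, in a slightly stronger form.

\begin{theorem}\label{th:main}
For every integer $p>1$, every set $\pts\subset\RR^2$ of $n\ge2$ points contains a point $w$ whose $\ell_p$ distances satisfy
\[ D(w,\pts)=\Omega_p\left(n^{6/7}\right). \]
\end{theorem}

In both \cite{PM20} and \cite{MS26}, the exponent $6/7$ comes from the incidence theorem of Sharir and Zahl \cite{SZ17}. That theorem is proved by cutting algebraic curves into pseudo-segments, with the help of polynomial partitioning. The proof in \cite{PM20} also imports Garibaldi's results on intersections and inflection points of bisectors, and it treats line bisectors, even $p$, and odd $p$ separately.

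For $p\ge3$, we quote only the crossing lemma and B\'ezout's theorem. We keep one eighth of each circle, which removes both the line bisectors and the role of parity. Suppose that every point sees at most $t$ distances. We apply the crossing lemma to circles and then to bisectors, and restrict attention to one narrow wedge at a point $w$. This wedge holds $\Omega(t)$ bisectors through $w$, and a set of only $O(t^5/n^4)$ points tells them apart. The bisectors through $w$ have three parameters, so a dimension count gives $t=O((t^5/n^4)^3)$, which is the theorem. Passing to the wedge is what allows this crude count to replace the Sharir--Zahl theorem.

As a by-product, exchanging our two algebraic steps for standard facts about o-minimal structures improves the exponent $5/6$ mentioned above.

\begin{theorem}\label{th:real}
Theorem \ref{th:main} holds for every real $p>1$.
\end{theorem}

\parag{Sources of the ideas.}
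The multigraph of circular arcs is due to Sz\'ekely \cite{Szek97}. Joining points that are a few steps apart along a curve follows Pach and Sharir \cite{PS98}. Cutting the plane around a point into wedges, with a cubic count in each, comes from Solymosi and T\'oth \cite{SoTo01}. Their count uses Euclidean angles, and we replace it with the zero-pattern argument of R\'onyai, Babai, and Ganapathy \cite{RBG01}. The case $p=2$ is the theorem of \cite{SoTo01}, which is simply cited in \cite{PM20}. For completeness we include the Solymosi--T\'oth argument, phrased with our lemmas. Lemma \ref{le:branch}(b) is a classical property of strictly convex norms (see \cite{MSW01}). Lemma \ref{le:branch}(c) is a variant of a result of Garibaldi \cite{Gar04}; see also \cite{MS26}. We prove both directly.

Section \ref{sec:integer} contains the whole proof of Theorem \ref{th:main}. Section \ref{sec:real} gives the changes needed for Theorem \ref{th:real}.

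\section{$\ell_p$ metrics with integer $p$}\label{sec:integer}

Fix an integer $p\ge2$ and a set $\pts$ of $n$ points. Implicit constants may depend on $p$, and those in the conclusion of a lemma may depend on those in its hypotheses. Four short lemmas precede the proof of the theorem.

\parag{Circles and bisectors.}
Let $K=\{(x,y):0<y<x\}$. A \emph{circle piece} with center $w$ is a curve
\[ \{u\in\RR^2\ :\ w-u\in K,\ \|w-u\|=\rho\},\qquad \rho>0. \]
As $u$ moves along it, the slope of the line $wu$ is strictly monotone. At the point with $w-u=(x,y)$, the tangent has slope $-(x/y)^{p-1}<-1$. Hence two points of a circle piece, suitably ordered, form a \emph{steep pair}, by which we mean a pair
\[ u=m+(a,-b),\qquad v=m-(a,-b),\qquad\text{where } m\in\RR^2 \text{ and } 0<a<b. \]

The \emph{branch} $\bis(u,v)$ of a steep pair is the set of points that are equidistant from $u$ and $v$ and lie strictly above and to the right of both. It contains the center of every circle piece through $u$ and $v$. No absolute values are needed in this region, so there the branch is the zero set of the polynomial
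\[ F(z;u,v)=(z_x-v_x)^p+(z_y-v_y)^p-(z_x-u_x)^p-(z_y-u_y)^p. \]

\begin{lemma}\label{le:branch}
Let $(u,v)$ be a steep pair.\\[1mm]
(a) The branch $\bis(u,v)$ is the graph of an analytic function $x=\phi(y)$ on $y>v_y$.\\
(b) The line through any two points of $\bis(u,v)$ meets the segment $uv$. Consequently, two distinct circle pieces share at most three points.\\
(c) If $p\ge3$ and $(u',v')$ is a different steep pair, then $F(\,\cdot\,;u',v')$ vanishes at fewer than $p^2$ points of $\bis(u,v)$.
\end{lemma}

\begin{proof}
(a) Write $(X,Y)=z-m$ and $f_a(X)=(X+a)^p-(X-a)^p$. The branch is given by
\begin{equation}\label{eq:branch}
f_a(X)=f_b(Y),\qquad X>a,\quad Y>b.
\end{equation}
For $X>a>0$, the derivatives of $f_a(X)$ in $X$ and in $a$ are positive, and $f_a(X)\to\infty$ as $X\to\infty$. Thus each $Y>b$ gives exactly one solution $X$, and $X>Y$. This solution is analytic in $Y$ by the implicit function theorem.

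(b) Two points $w,w'\in\bis(u,v)$ lie strictly above the line $uv$. If the line $ww'$ misses the segment $uv$, then $uv$ and $ww'$ are opposite sides of a convex quadrilateral, say with diagonals $uw$ and $vw'$. The norm is strictly convex, so the triangle inequality through the crossing point of the diagonals gives
\[ \|v-w\|+\|u-w'\|<\|u-w\|+\|v-w'\|. \]
This is impossible, since the two sides agree term by term.

Concentric circle pieces are disjoint. Suppose that pieces with centers $w\ne w'$ share points $u_1,u_2,u_3,u_4$, in this order along the first piece. Then the line $ww'$ meets both segments $u_1u_2$ and $u_3u_4$. By the monotonicity of slopes, no line through $w$ does so.

(c) Suppose that $F(\,\cdot\,;u',v')$ vanishes at $p^2$ points of $\bis(u,v)$. Since $\phi$ is analytic, some irreducible factor $G$ of $F(\,\cdot\,;u,v)$ vanishes on all of $\bis(u,v)$. By B\'ezout's theorem, coprime polynomials of degree at most $p-1$ have at most $(p-1)^2$ common zeros in the plane. So $G$ divides $F(\,\cdot\,;u',v')$, which therefore vanishes on all of $\bis(u,v)$. Both coordinates tend to $+\infty$ along $\bis(u,v)$, so the two branches coincide for large $y$.

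To reach a contradiction, we recover $(u,v)$ from the behavior of $\phi$ as $y\to\infty$. We have
\[ f_a(X)=2pa\,X^{p-1}\left(1+\tfrac{(p-1)(p-2)}{6}\,a^2X^{-2}+O(X^{-4})\right). \]
Set $\kappa=(p-2)/6$ and $\lambda=(b/a)^{1/(p-1)}>1$. Taking $(p-1)$-th roots in \eqref{eq:branch} gives
\[ X+\kappa a^2/X=\lambda\left(Y+\kappa b^2/Y\right)+O(Y^{-3}). \]
Hence $X=\lambda Y+\mu/Y+O(Y^{-3})$, where
\[ \mu=\kappa\left(\lambda b^2-a^2/\lambda\right)=\kappa a^2\left(\lambda^{2p-1}-\lambda^{-1}\right)\ne0. \]
In the original coordinates,
\begin{equation}\label{eq:expansion}
\phi(y)=\lambda y+(m_x-\lambda m_y)+\frac{\mu}{y}+\frac{\mu m_y}{y^2}+O(y^{-3}).
\end{equation}
These four coefficients determine $\lambda$, $\mu$, and $m$. In turn, $\lambda$ and $\mu$ determine $a$ and $b$.
\end{proof}

The next lemma is the dimension count.

\begin{lemma}\label{le:count}
Let $p\ge3$, let $w\in\RR^2$, and let $W\subset\RR^2$ be finite. Then $O(|W|^3)$ steep pairs have a branch that contains $w$ and at least $p^2$ points of $W$.
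\end{lemma}

\begin{proof}
Let $S\subset\RR^4$ be the set of these pairs. We may assume that $W\neq\emptyset$. For $\sigma\in S$, define
\[ g_\sigma(u,v)=\prod_{z\in W,\ F(z;\sigma)\ne0}F(z;u,v). \]
This is a polynomial of degree at most $p|W|$ in four variables, and $g_\sigma(\sigma)\ne0$. For any other $\tau\in S$, Lemma \ref{le:branch}(c) gives a point $z\in W\cap\bis(\tau)$ with $F(z;\sigma)\ne0$, so $g_\sigma(\tau)=0$. Thus the $g_\sigma$ are linearly independent as functions on $S$.

The equation $F(w;u,v)=0$ holds on $S$. By repeatedly using it to substitute for $u_x^p$, we bring the degree of $g_\sigma$ in $u_x$ below $p$ without raising the total degree. At most $p(p|W|+1)^3$ monomials remain available, and this number bounds $|S|$.
\end{proof}

\parag{Crossings between arcs.}
We use the crossing lemma in Sz\'ekely's form \cite{Szek97}.

\begin{theorem}\label{th:crossing}
Suppose that a loopless multigraph has $n$ vertices, at most $k$ edges between any two vertices, and $e>5kn$ edges in total. Then every drawing of it in the plane has $\Omega(e^3/(kn^2))$ crossings.
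\end{theorem}

Let $\Gamma$ be a set of circle pieces or a set of branches. An \emph{arc system} on $\Gamma$ is a set of closed arcs of these curves, each joining two points of $\pts$, such that arcs of the same curve are disjoint.

\begin{lemma}\label{le:pairs}
Suppose that $|\Gamma|\le N$, where $N\ge n^{3/2}$, and that every two curves of $\Gamma$ share $O(1)$ points. Consider an arc system of size $\Theta(n^2)$ on $\Gamma$. We can discard at most half of its arcs so that every pair of points that is still joined is joined by $\Omega(n^4/N^2)$ arcs. In particular, only $O(N^2/n^2)$ pairs are still joined.
\end{lemma}

\begin{proof}
Let $k=cn^4/N^2\le cn$ for a small constant $c>0$. Discard the arcs of every pair that is joined by at most $k$ arcs. The discarded arcs draw a multigraph on $\pts$. A common point of two curves lies on at most one arc of each. So, after the usual small perturbation around vertices and multiple intersection points, the drawing has $O(N^2)$ crossings. If more than half of the arcs were discarded, Theorem \ref{th:crossing} would give $\Omega(n^4/k)=\Omega(N^2/c)$ crossings. This is impossible when $c$ is small enough.
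\end{proof}

\parag{Narrow wedges.}
A \emph{wedge} at $w$ is the set of points $z\ne w$ for which the slope of the line $wz$ lies in a given open interval of $\RR$. Note that it extends to both sides of $w$.

\begin{lemma}\label{le:wedge}
Let $\circs$ be a set of circle pieces with centers in $\pts$, at most $t\le n$ for each center. Let $\arcs$ be an arc system of size $\Omega(n^2)$ on $\circs$, and let $H$ be a graph on $\pts$ with $h$ edges. Then some wedge at some $w\in\pts$ contains $\Omega(t)$ arcs of $\arcs$ centered at $w$, but only $O(ht/n^2)$ neighbors of $w$.
\end{lemma}

\begin{proof}
The arcs with a given center are disjoint, so there are at most $n$ of them. Hence, for some constant $c>0$, at least $cn$ points are each the center of at least $cn$ arcs. One such point $w$ has degree $d\le2h/(cn)$.

Let $r=\lceil cn/(2t)\rceil=\Theta(n/t)$. Sort the neighbors $z$ of $w$ by the slope of $wz$, ignoring vertical lines, and draw the line $wz$ for every $(\lfloor d/r\rfloor+1)$-th neighbor. Fewer than $r$ lines are drawn. Their slopes delimit at most $r$ wedges, each containing at most $d/r=O(ht/n^2)$ neighbors. A line through $w$ meets each circle piece centered at $w$ at most once, so the drawn lines meet at most $(r-1)t\le cn/2$ arcs centered at $w$. Some wedge contains at least $cn/(2r)=\Omega(t)$ of the others.
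\end{proof}

\parag{Incidences with lines.}
The following classical results of Beck \cite{Beck83} and of Szemer\'edi and Trotter \cite{ST83} are needed only for $p=2$.

\begin{theorem}\label{th:lines}
(a) For an absolute constant $c>0$, either some line contains at least $cn$ points of $\pts$, or $\pts$ spans at least $cn^2$ lines.\\
(b) For $k\ge2$, the lines that contain at least $k$ points of $\pts$ have a total of $O(n^2/k^2+n)$ incidences with $\pts$.
\end{theorem}

With these tools in hand, we return to the main statement.
\vspace{2mm}

\noindent{\bf Theorem \ref{th:main}.}
\emph{For every integer $p>1$, every set $\pts\subset\RR^2$ of $n\ge2$ points contains a point $w$ whose $\ell_p$ distances satisfy $D(w,\pts)=\Omega_p(n^{6/7})$.}

\begin{proof}
Let $t$ be the larger of $n^{3/4}$ and $\max_{w\in\pts}D(w,\pts)$. It suffices to show that $t=\Omega(n^{6/7})$, so we may assume that $n$ is large and that $t\le n^{6/7}$. A line contains at most $2t+1$ points of $\pts$, since at most two of them are at each distance from a given one. We begin with $p\ge3$.

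\parag{Arcs on circles.}
For all but $O(nt)$ pairs $(w,u)\in\pts^2$, the vector $w-u$ lies in one of the eight open octants bounded by the axes and the diagonals. Changing signs and swapping coordinates preserves the norm. So we may assume that $w-u\in K$ for $\Omega(n^2)$ pairs.

Let $\circs$ be the set of circle pieces that have a center in $\pts$ and contain a point of $\pts$. There are at most $t$ for each center. On every piece, take the arc between the first and second points of $\pts$, the arc between the third and fourth, and so on. At most one point per piece is left over, so we obtain an arc system of size $\Theta(n^2)$. By Lemma \ref{le:branch}(b), we may apply Lemma \ref{le:pairs} with $N=nt$. It leaves $\Theta(n^2)$ arcs that join only $O(t^2)$ steep pairs.

\parag{Arcs on bisectors.}
For each of these pairs $(u,v)$, the centers of the arcs joining $u$ and $v$ are distinct points of $\bis(u,v)$. Let $s=p^2$, and split these centers into \emph{blocks} $(w_0,w_1,\ldots,w_s)$ of consecutive centers along the branch. At most $s$ centers per pair are left over, so there are $\Theta(n^2)$ blocks.

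For a fixed $j$, the arcs $w_0w_j$ of the blocks form an arc system on $O(t^2)$ branches. By Lemma \ref{le:branch}(c), we may apply Lemma \ref{le:pairs} to it with $N=\Theta(t^2)$. We do so for $j=1,\ldots,s$ in turn, and discard a block whenever its arc is discarded. In the end $\Theta(n^2)$ blocks remain, and their pairs $\{w_0,w_j\}$ form a graph $H$ on $\pts$ with $O(t^4/n^2)$ edges.

For each remaining block, belonging to a pair $(u,v)$, keep the circular arc $uv$ centered at $w_0$. This gives an arc system $\arcs$ of size $\Theta(n^2)$ on $\circs$. Whenever an arc $uv$ of $\arcs$ has center $w$, the branch $\bis(u,v)$ contains $w$ and at least $s$ neighbors of $w$ in $H$.

\parag{Completing the case of $p\ge3$.}
Apply Lemma \ref{le:wedge} to $\arcs$ and $H$. We get a wedge at a point $w$ that contains $\Omega(t)$ arcs centered at $w$, such that the set $W$ of neighbors of $w$ in the wedge has size $O(t^5/n^4)$.

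Let $uv$ be one of these arcs and let $z\in\bis(u,v)$ be a neighbor of $w$. By Lemma \ref{le:branch}(b), the slope of $wz$ lies between the slopes of $wu$ and $wv$, so $z\in W$. Thus $\Omega(t)$ steep pairs have a branch that contains $w$ and at least $s$ points of $W$. Lemma \ref{le:count} yields
\begin{equation}\label{eq:final}
t=O\left(|W|^3\right)=O\left(t^{15}/n^{12}\right),
\end{equation}
that is, $t=\Omega(n^{6/7})$.

\parag{The case of $p=2$.}
Here we follow \cite{SoTo01}. By Theorem \ref{th:lines}(a), $\pts$ spans $\Omega(n^2)$ lines. At most $4n$ of them are parallel to an axis or a diagonal, so by symmetry we may assume that $\Omega(n^2)$ have slope in $(0,1)$. On each of these choose one pair $w,u\in\pts$ with $w-u\in K$, and \emph{assign} $u$ to $w$. The points assigned to $w$ lie on distinct lines through $w$.

On every circle piece with center $w\in\pts$, split the points assigned to $w$ into consecutive triples $(u_1,u_2,u_3)$, leaving at most two over. Apply Lemma \ref{le:pairs} with $N=nt$ to the arcs $u_1u_2$, $u_2u_3$, and $u_1u_3$ in turn. This leaves $\Theta(n^2)$ triples whose three perpendicular bisectors each contain at least $k$ points of $\pts$, where $k=\Theta(n^2/t^2)$. Let $H$ join consecutive points on every line with at least $k$ points of $\pts$. By Theorem \ref{th:lines}(b), $H$ has $O(t^4/n^2)$ edges.

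Lemma \ref{le:wedge}, applied to the arcs $u_1u_3$, gives a wedge at a point $w$ that contains $\Omega(t)$ of its triples and a set $W$ of $O(t^5/n^4)$ neighbors. For such a triple, let $\theta_i\in(0,\pi/4)$ be the angle of the line $wu_i$. The three bisectors pass through $w$ at the angles $(\theta_i+\theta_j)/2$, so each contains a point of $W$. These three points of $W$ determine $\theta_1,\theta_2,\theta_3$, and hence the triple. So \eqref{eq:final} holds again.
\end{proof}

\section{$\ell_p$ metrics with non-integer $p$}\label{sec:real}

For real $p$, the branches are definable in the real field with exponentiation, which is o-minimal by Wilkie's theorem \cite{Wilkie96}. A family of planar sets that is definable in an o-minimal structure, with $q$ real parameters, has the following two properties.
\begin{itemize}
\item[(i)] Its members have a bounded number of connected components \cite[Chapter 3]{vdD98}.
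\item[(ii)] Its members have $O(|W|^q)$ distinct intersections with any nonempty finite set $W$ \cite{JL10,ADHMS16}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{th:real}]
Let $p>1$ be a non-integer. We repeat the argument for $p\ge3$, in which only Lemma \ref{le:branch}(c) and Lemma \ref{le:count} used integrality. The expansion \eqref{eq:expansion} still holds by the binomial series, and $\mu\ne0$ since $p\ne2$.

Apply (i) to the family of intersections of two branches. For some constant $s$, two branches that share $s$ points must share an arc. By analyticity they then coincide for large $y$, and \eqref{eq:expansion} shows that their pairs are equal. This replaces Lemma \ref{le:branch}(c), with $s$ in place of $p^2$.

For Lemma \ref{le:count}, translate $w$ to the origin. A steep pair with $w\in\bis(u,v)$ is determined by $u_x,u_y,v_x$, so these branches form a definable family with three parameters. Those that contain at least $s$ points of $W$ have distinct intersections with $W$. By (ii), there are $O(|W|^3)$ of them.
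\end{proof}

\end{document}
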